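# Contact and Condensate of Unitary Bosons: Exact Bounds from Clusters to Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo calculations indicate that bosons at unitarity form a self-bound liquid with dimensionless two-body contact $\alpha_2=17(3)$ and condensate fraction $n_0=0.93(1)$. We prove that these values cannot both be universal. For the interactions used in those calculations, we show that $r^2$ times the pair distribution increases with $r$ at short distances, for any number of particles. In the zero-range limit this holds out to a distance fixed by the trimer energy. It bounds the contact per particle of every cluster and gives a closed-form upper bound on the condensate fraction of matter. At the reported saturation density, $\alpha_2=17$ forces $n_0<0.86$, while $n_0=0.93$ forces $\alpha_2<10.3$. A second inequality bounds the contact from below in terms of the binding energy.

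***Introduction:*** A Fermi gas at unitarity is characterized by a few pure numbers, and exact relations such as Tan's [1] provide checks on them. Bosons at unitarity need a three-body force, whose strength is fixed by the energy $E_3$ of an Efimov trimer [2,3]. Their properties are then measured in units of $E_3$ and of the length $\bar R_3=(-2mE_3/\hbar^2)^{-1/2}$.

Carlson, Gandolfi, van Kolck and Vitiello [4] simulated clusters of up to 60 such bosons, as well as uniform matter. They found saturation at $\xi_B=87(5)$ times the trimer energy per particle and at a density $4\pi\rho\bar R_3^3/3=275(20)$. There they obtained $\alpha_2=17(3)$ and $n_0=0.93(1)$, and they interpreted all four numbers as universal. Other work has treated zero-range pair forces with three-body regulators [5,6], the cutoff extrapolation of helium cluster energies [7], and the stability of gases with two-body attraction and three-body repulsion [8]. We know of no zero-range extrapolation of the bulk values of Ref. [4], and of no exact constraint linking their contact and condensate fraction. Condensate fractions have been estimated from short-range structure [9,10] and bounded for hard-core lattice bosons [11].

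In this paper we derive such constraints for the Hamiltonians of Ref. [4]. They are nonperturbative and uniform in particle number, and they exclude the published pair $(\alpha_2,n_0)$ in the zero-range limit. No simulations are involved.

***Interaction and Method:*** We set $\hbar=m=1$ and consider

$$H=-\tfrac12\sum_i\nabla_i^2+\sum_{i<j}V_{ij}+\sum_{i<j<k}V_{ijk},$$

$$V_{ij}=V(r_{ij})=-v\,e^{-\mu_2^2r_{ij}^2/2},\qquad V_{ijk}=B\,e^{-\mu_3^2R_{ijk}^2/8},\tag{1}$$

where $R_{ijk}^2=r_{ij}^2+r_{ik}^2+r_{jk}^2$. As in Ref. [4], $X_\mu=\mu_3/\mu_2\le1$, the depth $v\propto\mu_2^2$ is tuned to unitarity, and $B>0$ is tuned to the ground-state trimer energy $E_3$.

At unitarity there is a positive solution of

$$\varphi''=V\varphi,\qquad \varphi(0)=0,\qquad\varphi(\infty)=1 .$$

It is concave and increasing, and depends only on $\mu_2r$. Both $1-\varphi$ and $\varphi'$ have Gaussian tails.

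Clusters are treated in free space with the center of mass removed. Matter is treated in a periodic cube of volume $\Omega$, with minimum-image distances and $\rho=N/\Omega$. We consider normalized ground states $\Psi>0$ whose energies obey

$$E_N\le0,\qquad S\equiv E_{N-2}-E_N\ge0 .\tag{2}$$

Every bound cluster satisfies (2), since particles can be moved far away. So does matter at saturation, meaning that $N$ minimizes $E_N/N$ in the given cube. In that case $E_N\le NE_1=0$ and

$$E_{N-k}-E_N\ge k|E_N|/N .\tag{3}$$

Let $p(r)\,dr$ be the mean number of particles at a distance between $r$ and $r+dr$ from a given one. In matter $p=4\pi\rho r^2g_2(r)$, with $g_2$ the pair distribution normalized to one for uncorrelated particles. Fix a length $b$, less than half the side of the cube. Let $\nu$ be the number of particles within $b$ of particle 1, and put

$$T=\langle\nu(\nu-1)/2\rangle .$$

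The *zero-range limit* is $\mu_2\to\infty$ at fixed $X_\mu$ and $E_3$. All estimates below are uniform in $N$ and $\Omega$, which may vary along the limit. For matter, the symbols $\rho$, $n_0$ and $\xi_B=3E_N/(NE_3)$ in limiting statements denote the limits along a convergent sequence. We define the contact by

$$\frac{C_2}{N}=4\pi p_0,\qquad p_0=\lim_{r\to0}\ \liminf_{\mu_2\to\infty}p(r).\tag{4}$$

This is the standard normalization [12,13]. If $\Psi\simeq A/r_{12}$ at short distance, then $p_0=4\pi(N-1)\|A\|^2$, and the momentum distribution has the tail $16\pi^2N(N-1)\|A\|^2/k^4=C_2/k^4$. In matter $C_2/N=\alpha_2\rho^{1/3}$, so

$$\alpha_2=16\pi^2\rho^{2/3}\lim_{r\to0}r^2g_2(r).\tag{5}$$

The method rests on one observation: a close pair repels every other particle, because its three-body repulsion outweighs both two-body attractions. The parameter that controls this is

$$\Gamma=\frac Bv\,e^{-3\mu_3^2b^2/4}.$$

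**Lemma 1.** *Suppose $\Gamma\ge6$.*

*(i) If $r_{12}\le b$, then $V_{1j}+V_{2j}+V_{12j}\ge0$ for every position of particle $j$.*

*(ii) In any bosonic state of nonpositive energy, $T\le3/\Gamma$ and $\langle\sum_{j\ne1}|V_{1j}|\rangle\le2v$.*

*Proof.* (i) Let $t=\min(r_{1j},r_{2j})$. The triangle inequality gives $R_{12j}^2\le b^2+t^2+(t+b)^2$. Since $\mu_3\le\mu_2$,

$$\frac{\mu_3^2R_{12j}^2}{8}-\frac{\mu_2^2t^2}{2}\le\frac{\mu_3^2}{4}\,(b^2+bt-t^2)\le\frac{5}{16}\mu_3^2b^2 .$$

Hence $V_{12j}\ge\Gamma v\,e^{-\mu_2^2t^2/2}$, whereas $V_{1j}+V_{2j}\ge-2v\,e^{-\mu_2^2t^2/2}$.

(ii) Put $a_{ij}=|V_{ij}|/v\le1$ and $\sigma_i=\sum_{j\ne i}a_{ij}$. Let $W_i$ be the sum of the three-body terms containing particle $i$, so that $W=\frac13\sum_iW_i$ is the total three-body energy.

The inequality $R_{ijk}^2\le3(r_{ij}^2+r_{ik}^2)$ implies $V_{ijk}\ge Ba_{ij}a_{ik}$, and so $\sigma_i^2\le\sigma_i+2W_i/B$. Because $\sigma_i^2\ge2\sigma_i-1$, we obtain $\sigma_i\le1+2W_i/B$. With $B\ge6v$ this gives

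$$\sum_{i<j}|V_{ij}|=\frac v2\sum_i\sigma_i\le\frac{vN}{2}+\frac W2 .$$

Nonpositive energy requires $\langle W\rangle\le\langle\sum_{i<j}|V_{ij}|\rangle$. Therefore $\langle W\rangle\le vN$, which gives $\langle W_1\rangle\le3v$ and $\langle\sigma_1\rangle\le2$.

Finally, any two particles within $b$ of particle 1 have $R_{1jk}^2\le6b^2$ and contribute at least $\Gamma v$ to $W_1$. Thus $\Gamma vT\le3v$. ∎

The radius $b$ need not shrink with the range of the forces, because $B$ must grow to keep $E_3$ fixed. Steep three-body regulators are known to act like hard cores [5]. We need only a one-sided version of this fact.

Let $s_0\simeq1.00624$ be Efimov's exponent, and let $z_0\simeq0.0654$ be the largest zero of the Bessel function $K_{is_0}$. The length $R_0=z_0\bar R_3\simeq\bar R_3/15.3$ is the radius of the three-body hard core that produces the energy $E_3$ [4,6].

**Lemma 2.** *In the zero-range limit, $\Gamma\to\infty$ for every*

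$$b<b_0\equiv R_0/\sqrt2\simeq0.0462\,\bar R_3 .\tag{6}$$

*Proof.* Choose $R_*$ with $\sqrt2\,b<R_*<R_0$. For three particles let $\mathcal R=R_{123}/\sqrt3$ and $\sin\theta_{ij}=r_{ij}/(\sqrt2\,\mathcal R)$. We use Efimov's solution [2,14],

$$\Psi_*=\frac{K_{is_0}(z_0\mathcal R/R_*)}{\mathcal R^2}\sum_{i<j}\frac{\sinh[s_0(\pi/2-\theta_{ij})]}{\sin2\theta_{ij}}\qquad(\mathcal R\ge R_*),$$

continued by zero for $\mathcal R<R_*$. Away from the wall and the contact points, it solves the free Schrödinger equation with energy $E_*=-z_0^2/(2R_*^2)<E_3$. It also obeys the unitarity condition $\partial_{r_{ij}}(r_{ij}\Psi_*)=0$ at $r_{ij}=0$.

Take the trial state $J\Psi_*$ with $J=\prod_{i<j}\varphi(r_{ij})$, and integrate by parts. The surface terms vanish at the wall and are $O(\epsilon)$ on the tubes $r_{ij}=\epsilon$. This leaves

$$\langle J\Psi_*|H-V_{123}-E_*|J\Psi_*\rangle=\int\Psi_*^2\Big[\tfrac12\sum_i|\nabla_iJ|^2+J^2\sum_{i<j}V_{ij}\Big].\tag{7}$$

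On the support of $\Psi_*$, at most one pair is closer than $d=R_*/\sqrt2$. Up to terms exponentially small in $\mu_2^2$, the bracket vanishes if there is no such pair. If there is one, it equals $\varphi'^2+V\varphi^2=(\varphi\varphi')'$ to the same accuracy.

Let $G(r)$ be the integral of $(r_{12}\Psi_*)^2$ over the other internal coordinates at $r_{12}=r$. It is continuously differentiable on $[0,d]$, and $G'(0)=0$ by the unitarity condition. Then (7) equals

$$3\int_0^dG\,(\varphi\varphi')'\,dr+o(1)=-3\int_0^dG'\,\varphi\varphi'\,dr+o(1).$$

This tends to zero, because $\varphi\varphi'\ge0$ has total weight $1/2$ and concentrates at $r=0$.

Moreover $\|J\Psi_*\|\to\|\Psi_*\|$, and $V_{123}\le Be^{-3\mu_3^2R_*^2/8}$ on the support. The variational principle therefore gives

$$Be^{-3\mu_3^2R_*^2/8}\ge E_3-E_*-o(1).$$

It follows that

$$\Gamma\ge\frac{E_3-E_*-o(1)}{v}\;e^{3\mu_3^2(R_*^2-2b^2)/8},$$

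which diverges because $v$ grows only as $\mu_2^2$. ∎

***Clusters:*** Contact relations describe the pair distribution asymptotically as $r\to0$ [1,12]. They do not say how far the law $g_2\propto1/r^2$ persists. We now show that this law is a lower bound over a finite interval. The proof adapts to a pair the Schrödinger inequality that M. and T. Hoffmann-Ostenhof derived for the one-body density [15].

**Theorem 1.** *Assume (2) and $\Gamma\ge6$, and let $N\ge3$. On $0<r<b$, the amplitude $U=\sqrt p$ obeys*

$$U''\ge(V+S)\,U,\tag{8}$$

*and both $U/\varphi$ and $p$ are nondecreasing. This holds for clusters and for matter. In the zero-range limit,*

$$\frac{C_2}{N}\le\frac{4\pi}{b_0}\simeq\frac{272}{\bar R_3}\qquad\text{for all }N.\tag{9}$$

*Proof.* Let $\mathbf r=\mathbf r_1-\mathbf r_2$, and let $\mathbf Y$ be the midpoint of the pair. Write $H=-\nabla_{\mathbf r}^2+V(r)+K_{\mathbf r}$, where

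$$K_{\mathbf r}=-\tfrac14\nabla_{\mathbf Y}^2+H_{N-2}+\sum_{j\ge3}(V_{1j}+V_{2j}+V_{12j})+\sum_{3\le j<k}(V_{1jk}+V_{2jk}).$$

For $r<b$, every term other than $H_{N-2}$ is nonnegative, by Lemma 1(i) and $B>0$. Hence $K_{\mathbf r}\ge E_{N-2}$. Removing the overall translation in free space does not affect this bound.

Regard $u(r)=\sqrt{N-1}\;r\,\Psi$ as a vector in the Hilbert space of all coordinates other than $r$, so that $U=\|u\|>0$. With $\mathbf L$ the relative angular momentum of the pair, the Schrödinger equation reads

$$u''=\big(\mathbf L^2/r^2+V+K_{\mathbf r}-E_N\big)u .$$

Differentiating $U^2=\|u\|^2$ twice and using $|U'|\le\|u'\|$, we find

$$UU''+U'^2=\|u'\|^2+\langle u,u''\rangle\ge U'^2+(V+S)U^2,$$

which is (8).

The Wronskian $U'\varphi-U\varphi'$ vanishes at $r=0$, and its derivative is at least $SU\varphi\ge0$. So $U/\varphi$ is nondecreasing. Since $\varphi$ increases, $p$ is nondecreasing as well.

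Finally, $\nu\le1+\nu(\nu-1)/2$ gives

$$(b-r)\,p(r)\le\int_0^bp\,dr'=\langle\nu\rangle\le1+3/\Gamma .$$

Letting $\mu_2\to\infty$, then $r\to0$ and $b\to b_0$, we obtain (9). ∎

The contact of a cluster therefore cannot grow faster than $N$. The monotonicity also shows that the limit $r\to0$ in (4) exists, and that any zero-range value of $4\pi p(r)$ with $r<b_0$ is an upper bound on $C_2/N$.

***Matter:*** An excess of close pairs must deplete the condensate, since an atom in the zero-momentum orbital is placed without regard to the others. The next inequality makes this quantitative. It combines the weighted Cauchy–Schwarz bound familiar from the theory of fidelity [16] with a nearest-neighbor weight in the spirit of Dyson [17]. It does not involve the Hamiltonian.

**Lemma 3.** *Let $0<w(r)\le1$, with $w=1$ for $r\ge b$. In any bosonic state in the cube, the fraction of particles with zero momentum obeys*

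$$n_0\le\Big[1-\int_0^b(1-w)\,p\,dr+T\Big]\Big[1+4\pi\rho\int_0^b\Big(\frac1w-1\Big)r^2dr\Big].\tag{10}$$

*Proof.* By linearity it suffices to consider pure states. Let $\mathbf X=(\mathbf r_2,\dots,\mathbf r_N)$ and $F=\min_{j\ge2}w(r_{1j})$. Then

$$n_0=\frac1\Omega\int d\mathbf X\,\Big|\int d\mathbf r_1\,\Psi\Big|^2\le\int d\mathbf X\,\Big(\int d\mathbf r_1\,F|\Psi|^2\Big)\Big(\frac1\Omega\int\frac{d\mathbf r_1}{F}\Big).$$

Since $1/F-1\le\sum_j[1/w(r_{1j})-1]$, the last factor is at most the second bracket of (10), for every $\mathbf X$. What remains is $\langle F\rangle$.

In the sum $\sum_j[1-w(r_{1j})]$, the largest term is $1-F$. At most $\max(\nu-1,0)$ other terms are nonzero, and each is at most one. Therefore

$$F\le1-\sum_j[1-w(r_{1j})]+\nu(\nu-1)/2 ,$$

and the expectation value of the right side is the first bracket. ∎

The proof allows $\rho$ to be replaced by $(N-1)/\Omega$. In that form, (10) is an equality for two particles with $\Psi\propto1/w(r_{12})$.

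Combining Lemma 3 with Theorem 1 gives our main result.

**Theorem 2.** *Consider matter obeying (2) in the zero-range limit. For any $x$ with $0<x\le\min\big(b_0\rho^{1/3},\ \sqrt{\alpha_2}/4\pi\big)$, put*

$$P=\frac{\alpha_2\,x}{4\pi},\qquad Q=\frac{4\pi x^3}{3}.$$

*Then*

$$\boxed{\ \sqrt{n_0}\ \le\ \sqrt{(1-P)(1-Q)}+\tfrac12\sqrt{3PQ}\ }\tag{11}$$

*The same bound holds with $\alpha_2$ replaced throughout by any smaller positive number.*

*Proof.* By continuity we may take $b=x\rho^{-1/3}<b_0$. Then $P=p_0b$ and $Q=4\pi\rho b^3/3$. The restriction on $x$ means $P\ge3Q$, and (9) gives $P<1$.

For $y\ge1$ and a small $r_0>0$, choose $w=r/(yb)$ on $r_0<r<b$ and $w=1$ elsewhere. By Theorem 1, $p(r)\ge p(r_0)$ on this interval. By Lemmas 1 and 2, $T\to0$. Taking $\mu_2\to\infty$ and then $r_0\to0$ in (10) yields

$$n_0\le\Big(1-P+\frac{P}{2y}\Big)\Big(1-Q+\frac{3Qy}{2}\Big).$$

The right side is smallest at

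$$y^2=\frac{P(1-Q)}{3Q(1-P)},$$

which is at least one because $P\ge3Q$. Its value there is the square of the right side of (11). We used only $p_0\ge P/b$, which proves the last assertion. ∎

The binding energy supplies a bound on the contact in the opposite direction.

**Theorem 3.** *For matter at saturation in the zero-range limit,*

$$\alpha_2\ge n_0\Big(\frac{E_N}{N\rho^{2/3}}\Big)^2=\frac{n_0\,\xi_B^2}{36\,(\rho\bar R_3^3)^{4/3}}.\tag{12}$$

*Proof.* Let $\psi(\mathbf X)=\Omega^{-1/2}\int d\mathbf r_1\,\Psi$, so that $\|\psi\|^2=n_0$. Integrating the Schrödinger equation over $\mathbf r_1$ gives

$$(H_{N-1}-E_N)\,\psi=\Omega^{-1/2}\int d\mathbf r_1\,\Big(\sum_{j\ne1}|V_{1j}|-W_1\Big)\Psi .$$

Take the scalar product with $\psi$. By (3), the left side is at least $n_0|E_N|/N$. On the right we can drop $W_1$, because $\psi$ and $\Psi$ are positive.

Write $f(\mathbf r)$ for $\sqrt{N-1}$ times the norm of $\Psi$ at fixed $\mathbf r_1-\mathbf r_2=\mathbf r$. Bose symmetry and the Cauchy–Schwarz inequality give

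$$\sqrt{n_0}\,\frac{|E_N|}{N}\le\sqrt\rho\int d^3r\,|V|\,f .$$

We split this integral at a fixed $r_0<b$. The integral of $f$ over directions is at most $\sqrt{4\pi}\,U/r$, and $U/\varphi$ is nondecreasing. The inner part is therefore at most

$$\sqrt{4\pi}\,\frac{U(r_0)}{\varphi(r_0)}\int_0^\infty|V|\,\varphi\,r\,dr=\sqrt{4\pi}\,\frac{U(r_0)}{\varphi(r_0)},$$

where we used $|V|\varphi=-\varphi''$.

By Lemma 1(ii), $\int d^3r\,|V|f^2\le2v$. The outer part is thus at most $\big(2v\int_{r>r_0}d^3r\,|V|\big)^{1/2}$, which vanishes in the zero-range limit. Letting $r_0\to0$ afterwards gives $n_0(E_N/N)^2\le4\pi\rho p_0=\alpha_2\rho^{4/3}$. ∎

We now compare with Ref. [4]. The reported density corresponds to $b_0\rho^{1/3}=0.186$. The choice $x=0.18$ is allowed whenever $4\pi\rho\bar R_3^3/3\ge248$, which covers the whole error bar.

With this choice $Q=0.0244$. For $\alpha_2=17$ we have $P=0.2435$, and (11) reads $\sqrt{n_0}\le0.8591+0.0668$. Further values follow in the same way:

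| If $\alpha_2$ is at least | 8.5 | 10.3 | 11.3 | 13.2 | 14 | 17 |
|---|---|---|---|---|---|---|
| then $n_0$ is below | 0.947 | 0.930 | 0.920 | 0.900 | 0.891 | 0.858 |

At $\alpha_2=17$ the depletion exceeds 14%, twice the reported value. Even the lower end of the reported contact, $\alpha_2=14$, excludes a condensate fraction of 90%.

Conversely, if the central values of $\xi_B$, $\rho$ and $n_0$ in Ref. [4] are universal, then (11) and (12) give

$$0.7<\alpha_2<10.3 .\tag{13}$$

The lower bound is loose, since its proof discards the three-body repulsion. The upper bound rises only to 11.3 if $n_0=0.92$.

We see two possible sources of the conflict. The first is normalization. Ref. [4] describes extracting $\alpha_2$ from $32\pi^2\rho^{2/3}r^2g_2$, with $g_2$ normalized to one at large distance. The convention it cites [13] gives $16\pi^2$, as in (5).

If the larger factor was applied, the contact in the standard convention is $8.5(1.5)$. This value satisfies (13). It is close to the value 9.0 found for a Jastrow model of the metastable gas [18], and far from the value 22 inferred from quench experiments [13]. At $\alpha_2=8.5$, our bound on $n_0$ lies less than 0.02 above the simulated value.

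The second is the finite range. The two-body potential suppresses $p$ at the shortest distances and removes about $p_0r_e/2$ neighbors per particle. Here $r_e=2\int(1-\varphi^2)\,dr\simeq2.0/\mu_2$ is the effective range [7].

For $\mu_2\bar R_3=65$, the shortest range used in Ref. [4], this is about 0.08 neighbors if $\alpha_2=17$ and 0.04 if $\alpha_2=8.5$. These are estimates rather than bounds, but both are comparable to the reported depletion of 0.07. The simulated $n_0$ may therefore carry a range correction well beyond its error bar. Separating the two effects requires the simulation data.

***Summary:*** We have proved that the short-distance pair amplitude of unitary bosons is monotonic, in clusters of every size and in saturated matter. This bounds the contact per particle uniformly in $N$. It also yields two exact inequalities, (11) and (12), among the energy, density, contact and condensate fraction of the liquid.

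The reported combination $\alpha_2=17(3)$, $n_0=0.93(1)$ violates (11) and so cannot describe the zero-range limit at the reported density. Either the contact is below 13.2 or the condensate fraction is below 90%.

We have not determined which of the two numbers must change. Nor have we proved that a condensed liquid exists, or revised its energy and density. A simulation that extrapolates $n_0$ in the range, and obtains $\alpha_2$ from the dependence of the energy on the scattering length, would fix both numbers.
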